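\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\V}{\mathrm{V}}

\begin{document}
\title[A barrier for the Poisson equation]{A barrier for the Poisson equation on manifolds with positive spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Munteanu, Sung and Wang on the existence and decay of bounded solutions to the Poisson equation on complete manifolds with positive bottom spectrum and Ricci curvature bounded below, in its general form for smooth metric measure spaces. The central estimate comes from an explicit barrier, a truncated logarithm of a positive eigenfunction. Neither the heat kernel nor the level sets of the Green's function are used.
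\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge 2$, be a connected, complete, noncompact Riemannian manifold, and let $\varphi$ be a smooth function on $M$. This paper is about bounded solutions of the Poisson equation
\begin{equation*}
\Delta u=-\varphi .
\end{equation*}
We write $r(x)$ for the distance from $x$ to a fixed point $p$, and $\V(x,s)$ for the volume of the geodesic ball $B(x,s)$.

When $\varphi$ has compact support, a solution is obtained by integrating against a Green's function, which exists by work of Malgrange \cite{M} and of Li and Tam \cite{LT}. More general data call for geometric hypotheses. Ni, Shi and Tam \cite{NST} treated manifolds of nonnegative Ricci curvature. We shall assume instead that the bottom spectrum
\begin{equation*}
\lambda_1(\Delta)=\inf_{\phi\in C_0^\infty(M)}\frac{\int_M|\nabla\phi|^2}{\int_M\phi^2}
\end{equation*}
is positive, in which case there is a minimal positive Green's function $G(x,y)$. Under this assumption Strichartz \cite{St} solved the equation in $L^q$ for $1<q<\infty$. Adding a lower Ricci bound, Munteanu and Sesum \cite{MS} found solutions of at most exponential growth when $\varphi=O(r^{-k})$ with $k>1$. The sharp result was proved in \cite{MSW}.

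\begin{theorem}[Munteanu--Sung--Wang]\label{T1}
Suppose that $\lambda_1(\Delta)>0$ and $\Ric\ge-(n-1)K$ for some $K\ge0$. If $|\varphi|\le c\,(1+r)^{-k}$ with $k>1$, then $\Delta u=-\varphi$ has a bounded solution. If also $\inf_{x\in M}\V(x,1)>0$, then this solution satisfies
\begin{equation*}
|u|\le C\,(1+r)^{1-k}.
\end{equation*}
\end{theorem}

The difficulty lies in showing that $\int_{B(p,s)}G(x,y)\,dy\le C(1+s)$ uniformly in $x$. In \cite{MSW} this is assembled from three parts. A parabolic version of the decay estimate of Li and Wang \cite{LW}, followed by Moser iteration, controls $G(x,\cdot)$ near its pole. A Harnack argument compares its values around the pole. Finally, a co-area argument going back to \cite{LW1,MS} bounds its integral between two level sets. Level sets are also the tool in the later existence theorems of Catino, Monticelli and Punzo \cite{CMP1,CMP2}. The closest work to ours is the last section of \cite{MSW2}, where Munteanu, Sung and Wang give a more streamlined proof that replaces the level sets by heat kernel estimates.

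Our point is that one can simply write down a supersolution. There is a positive function $h$ with $\Delta h=-\lambda_1(\Delta)h$. Its logarithm satisfies $\Delta\ln h\le-\lambda_1(\Delta)$, and by the gradient estimate it varies by $O(s)$ on $B(p,s)$. Flattening $\ln h$ outside this range gives a positive supersolution of size $O(1+s)$, and the maximum principle does the rest. This argument needs no volume comparison and no information about $G$ near its pole. It also gives an explicit constant.

\begin{theorem}\label{T2}
If $\lambda_1(\Delta)>0$ and $\Ric\ge-(n-1)K$, then for all $p,x\in M$ and $s>0$,
\begin{equation*}
\int_{B(p,s)}G(x,y)\,dy\le\frac{2}{\lambda_1(\Delta)}\left(1+(n-1)\sqrt K\,s\right).
\end{equation*}
\end{theorem}

The main theorem of \cite{MSW} is more general than Theorem \ref{T1}, and we prove it in full. It concerns a smooth metric measure space $(M,g,e^{-f}dx)$, with weighted Laplacian $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, Bakry--\'Emery tensor $\Ric_f=\Ric+\mathrm{Hess}(f)$ and weighted volume $\V_f$. The hypotheses are that, for some $K,a\ge0$ and all $x\in M$,
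\begin{equation}\label{H}
\lambda:=\lambda_1(\Delta_f)>0,\qquad \Ric_f\ge-(n-1)K,\qquad \sup_{y\in B(x,1)}|f(y)-f(x)|\le a .
\end{equation}
Set
\begin{equation*}
\kappa=(n-1+2a)\sqrt K+a,\qquad b=\sqrt\lambda+\frac\kappa2 .
\end{equation*}
Throughout, $C$ denotes a constant depending only on $n$, $K$, $a$ and $\lambda$, unless stated otherwise. A constant $C_p$ may also depend on $g$ and $f$ on the closure of $B(p,1)$.

\begin{theorem}\label{T3}
Assume \eqref{H}. Let $\varphi$ be smooth with $|\varphi|\le\omega(r)$, where $\omega$ is non-increasing and integrable on $[0,\infty)$. Then $\Delta_fu=-\varphi$ has a smooth solution with
\begin{equation}\label{sup}
\sup_M|u|\le C\int_0^\infty\omega(t)\,dt .
\end{equation}
Moreover, for all $\alpha\in(0,1]$ and $x\in M$, with $R=r(x)$,
\begin{equation}\label{decay}
\begin{split}
|u|(x)\le{}&C\left(\int_{2\alpha R}^\infty\omega(t)\,dt+R\,\omega(\alpha R)\right)\\
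&+C_p\,(1+R)^{\frac n2+1+a}\,e^{-\sqrt\lambda R}\,\V_f(x,1)^{-\frac12}\int_0^{\alpha R}\omega(t)\,e^{bt}\,dt .
\end{split}
\end{equation}
\end{theorem}

This contains \cite[Theorem 4.2]{MSW}. There the power of $1+R$ is $n+a\ge\frac n2+1+a$, the number $\alpha$ is kept away from $0$, and all constants may depend on $B(p,1)$.

Bounded solvability is proved below by barriers alone. For the decay we add one integration by parts, due to Agmon \cite{A}, which takes the place of the parabolic estimates of \cite{MSW}. We quote four standard facts: the existence of $h$, the gradient estimate, the Laplacian comparison theorem and the mean value inequality. Each is stated where it is used. The tools are classical; see Sullivan \cite{Su} for positive eigenfunctions, and \cite{DFP} for the use of concave functions of supersolutions. What we believe to be new is their combination into a barrier for this problem.

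Section \ref{S2} estimates the Green potential of a ball, and Section \ref{S3} deduces Theorems \ref{T3} and \ref{T1}. Section \ref{S4}, which is not needed for these theorems, applies the same barrier under a weighted Poincar\'e inequality.

\section{Green's function estimates}\label{S2}

Let $d\mu=e^{-f}dx$, let $G$ be the minimal positive Green's function of $\Delta_f$, and write
\begin{equation*}
G\psi(x)=\int_MG(x,y)\,\psi(y)\,d\mu(y),\qquad u_s=G\chi_{B(p,s)},
\end{equation*}
where $\chi_E$ is the characteristic function of $E$. Exhaust $M$ by smooth bounded domains $\Omega_j$, and let $G_j\psi\in W^{1,2}_0(\Omega_j)$ solve $\Delta_fv=-\psi$ in $\Omega_j$. By the construction of $G$, the functions $G_j\psi$ increase to $G\psi$ when $\psi\ge0$. Hence, if $w\ge0$ is locally Lipschitz and $\psi_1,\psi_2\ge0$ are locally bounded, the weak maximum principle on $\Omega_j$ shows that
\begin{equation}\label{mp}
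\Delta_fw\le-\psi_1+\psi_2\ \text{ weakly}\quad\Longrightarrow\quad G\psi_1\le w+G\psi_2 .
\end{equation}

Here is the barrier. It involves no curvature assumption.

\begin{lemma}\label{barrier}
Let $h>0$ and $\rho\ge0$ be smooth functions with $\Delta_fh\le-\rho h$. Then for every $\ell\ge0$,
\begin{equation*}
G\left(\rho\,\chi_{\{|\ln h|\le\ell\}}\right)\le2(1+\ell).
\end{equation*}
\end{lemma}

\begin{proof}
Let
\begin{equation*}
F(t)=\int_0^t\min\left\{e^{\ell},\ \frac1\tau,\ \frac{e^{\ell}}{\tau^2}\right\}d\tau .
\end{equation*}
This function is increasing and concave, with Lipschitz derivative. It satisfies $0\le F\le1+2\ell+1$, and $tF'(t)=1$ when $|\ln t|\le\ell$. Therefore
\begin{equation*}
\Delta_fF(h)=F'(h)\,\Delta_fh+F''(h)\,|\nabla h|^2\le-\rho\,hF'(h)\le-\rho\,\chi_{\{|\ln h|\le\ell\}} .
\end{equation*}
Now apply \eqref{mp} with $w=F(h)$ and $\psi_2=0$.
\end{proof}

We assume \eqref{H} from here to the end of Section \ref{S3}. Two known results supply the function $h$.

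First, suppose that $\rho$ is smooth and $\int_M\rho\phi^2d\mu\le\int_M|\nabla\phi|^2d\mu$ for all $\phi\in C^\infty_0(M)$. Then $\Delta_fh=-\rho h$ has a positive solution on $M$. This is the theorem of Fischer-Colbrie and Schoen \cite[Theorem 1]{FS}, applied to the Schr\"odinger operator $e^{-f/2}(\Delta_f+\rho)e^{f/2}$.

Second, there is a constant $L=L(n,K,a)$ such that
\begin{equation}\label{grad}
|\nabla\ln h|\le L\quad\text{whenever $h>0$ and $\Delta_fh=-\lambda h$ on $M$.}
\end{equation}
For constant $f$ this is the Cheng--Yau estimate \cite{CY}, and one may take $L=(n-1)\sqrt K$ by \cite[Theorem 6.1]{Li}. In general, \cite[Theorem 1.1]{MW} bounds $|\nabla\ln v|$ for every positive $f$-harmonic function $v$ on a complete space, in terms of the dimension, a lower bound for $\Ric_f$ and the oscillation of $f$ on unit balls. Applying it to $v=h(x)e^{\sqrt\lambda\,t}$ on $M\times\mathbb R$ gives \eqref{grad}.

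\begin{theorem}\label{large}
For all $p\in M$ and $s>0$ we have $u_s\le\frac2\lambda\,(1+Ls)$ on $M$.
\end{theorem}

\begin{proof}
Take $h>0$ with $\Delta_fh=-\lambda h$ and $h(p)=1$. By \eqref{grad}, $|\ln h|\le Ls$ on $B(p,s)$. Apply Lemma \ref{barrier} with $\rho=\lambda$ and $\ell=Ls$.
\end{proof}

This proves Theorem \ref{T2}. It would already give \eqref{sup} with $\omega(0)+\int_0^\infty\omega$ on the right side. To remove the term $\omega(0)$ we need a better bound for small balls.

We recall the Laplacian comparison theorem of Wei and Wylie \cite{WW}, in the form recorded in \cite[Section 3]{MW}. Let $d$ be the distance from a point $q$, and let $S(t)=\sinh(\sqrt K\,t)$, or $S(t)=t$ if $K=0$. Along a minimizing unit speed geodesic $\gamma$ from $q$,
\begin{equation*}
\Delta_fd\le(n-1)\frac{S'(d)}{S(d)}+\frac1{S^2(d)}\int_0^d\big(f(\gamma(t))-f(\gamma(d))\big)\,(S^2)''(t)\,dt .
\end{equation*}
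As in \cite[Lemma 4.1]{MSW}, we bound the difference of the values of $f$ by $a(1+d-t)$. The integral is then at most $a\,(S^2)'(d)+a\,S^2(d)$. Since $S'(d)/S(d)\le\frac1d+\sqrt K$, we obtain
\begin{equation}\label{lap}
\Delta_fd\le\frac{n-1+2a}{d}+\kappa .
\end{equation}
This holds away from $q$ and its cut locus and, as usual, weakly on $M$.

\begin{proposition}\label{small}
For all $p\in M$ and $s>0$ we have $u_s\le Cs$ on $M$.
\end{proposition}

\begin{proof}
By Theorem \ref{large} we may assume $s\le1$. Let $d$ be the distance from a point $q$ with $r(q)=2$, and put
\begin{equation*}
F(t)=\int_0^t\min\left\{2s\tau,\ (2+s-\tau)_+\right\}d\tau .
\end{equation*}
Then $0\le F\le9s$, $0\le F'(t)\le2st$ and $F''\le2s$, and $F$ is constant on $[3,\infty)$. Also $F''=-1$ on $(2-s,2+s)$, an interval that contains the values of $d$ on $B(p,s)$. So \eqref{lap} gives, weakly,
\begin{equation*}
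\Delta_fF(d)=F''(d)+F'(d)\,\Delta_fd\le-\chi_{B(p,s)}+Cs\,\chi_{B(q,3)} .
\end{equation*}
By \eqref{mp} and Theorem \ref{large} at $q$, we get $u_s\le9s+Cs\,G\chi_{B(q,3)}\le Cs$.
\end{proof}

It remains to see that $u_s$ is small far from $B(p,s)$. We use the mean value inequality
\begin{equation}\label{mv}
v^2(x)\le\frac{C}{\V_f(x,1)}\int_{B(x,1)}v^2\,d\mu
\end{equation}
for nonnegative $f$-harmonic functions $v$ on $B(x,1)$. It is due to Li and Schoen \cite{LS} for constant $f$; for the weighted case see \cite[Section 3]{MW}. The following proof is Agmon's, with the weight tuned to the distance as in \cite[Theorem 3.1]{MSW}.

\begin{proposition}\label{far}
If $R=r(x)$ and $0<s\le R-1$, then
\begin{equation*}
u_s(x)\le C\,(1+R)\,e^{-\sqrt\lambda\,(R-s)}\left(\frac{\V_f(p,s)}{\V_f(x,1)}\right)^{\frac12}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $v=G_j\chi_{B(p,s)}$, with $j$ so large that $B(p,R+1)\subset\Omega_j$. Put $\delta=\frac R{1+R}$ and $\phi=\delta\sqrt\lambda\,r$. Testing the equation for $v$ against $e^{2\phi}v$ gives
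\begin{equation*}
\int_{B(p,s)}e^{2\phi}v\,d\mu=\int_{\Omega_j}\left(|\nabla(e^\phi v)|^2-|\nabla\phi|^2e^{2\phi}v^2\right)d\mu\ge(1-\delta^2)\,\lambda\,\|e^\phi v\|_2^2 .
\end{equation*}
The left side is at most $e^{\sqrt\lambda s}\,\V_f(p,s)^{1/2}\,\|e^\phi v\|_2$, and $1-\delta^2\ge\frac1{1+R}$. Hence
\begin{equation*}
\|e^\phi v\|_2\le\lambda^{-1}(1+R)\,e^{\sqrt\lambda s}\,\V_f(p,s)^{\frac12}.
\end{equation*}
On $B(x,1)$ the function $v$ is nonnegative and $f$-harmonic, and $\phi\ge\sqrt\lambda\,(R-2)$. Apply \eqref{mv} and let $j\to\infty$.
\end{proof}

\section{Solving the Poisson equation}\label{S3}

We first insert the volume growth into Proposition \ref{far}. In polar coordinates at $p$, the logarithmic radial derivative of the density of $\mu$ is $\Delta_fr$. Integrating \eqref{lap} outward from $r=1$, and using $\V_f(p,s)\le C_ps^n\le C_ps^2$ for $s\le1$, we find that
\begin{equation}\label{vol}
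\V_f(p,s)\le C_p\,\min\{s,1\}^2\,(1+s)^{n+2a}\,e^{\kappa s}\qquad\text{for all }s>0 .
\end{equation}
Fix $x\in M$ and write
\begin{equation*}
R=r(x),\qquad E=(1+R)^{\frac n2+1+a}\,e^{-\sqrt\lambda R}\,\V_f(x,1)^{-\frac12}.
\end{equation*}

\begin{lemma}\label{ball}
If $0<s\le R$, then $u_s(x)\le C_p\,E\int_0^se^{bt}dt$.
\end{lemma}

\begin{proof}
Since $\int_0^se^{bt}dt\ge\min\{s,1\}\,e^{b(s-1)}$, it is enough to show that
\begin{equation*}
u_s(x)\le C_p\,E\,\min\{s,1\}\,e^{bs}.
\end{equation*}
For $s\le R-1$ this is Proposition \ref{far} combined with \eqref{vol}. For $R-1<s\le R$, note that $\V_f(x,1)\le\V_f(p,R+1)$, so \eqref{vol} gives $1+R\le C_pEe^{bR}\le C_pEe^{bs}$. The claim then follows from Proposition \ref{small}, because $s\le(1+R)\min\{s,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may replace $\omega$ by its right-continuous version. This lowers it at countably many radii at most, so $|\varphi|\le\omega(r)$ still holds almost everywhere. Let $\nu$ be the measure on $(0,\infty)$ with $\nu((t,\infty))=\omega(t)$. Then $\omega(r)=\int\chi_{B(p,s)}\,d\nu(s)$, so Fubini's theorem and Proposition \ref{small} give
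\begin{equation*}
G|\varphi|\le\int u_s\,d\nu(s)\le C\int s\,d\nu(s)=C\int_0^\infty\omega(t)\,dt .
\end{equation*}
Thus $u=G\varphi$ is well defined and satisfies \eqref{sup}. It is the bounded pointwise limit of $G_j\varphi$. Hence it solves $\Delta_fu=-\varphi$ in the sense of distributions, and so it is smooth.

For \eqref{decay}, split the integral $\int u_s(x)\,d\nu(s)$ at $T=\alpha R$. By Lemma \ref{ball} and Fubini's theorem,
\begin{equation*}
\int_{(0,T]}u_s(x)\,d\nu(s)\le C_pE\int_{(0,T]}\int_0^se^{bt}\,dt\,d\nu(s)\le C_pE\int_0^T\omega(t)\,e^{bt}\,dt .
\end{equation*}
By Proposition \ref{small} and the monotonicity of $\omega$,
\begin{equation*}
\int_{(T,\infty)}u_s(x)\,d\nu(s)\le C\left(T\omega(T)+\int_T^\infty\omega\right)\le C\left(2R\,\omega(T)+\int_{2T}^\infty\omega\right).
\end{equation*}
The sum of these two inequalities is \eqref{decay}.
\end{proof}

The following consequence is \cite[Theorem 1.9]{MSW}. For $f=0$ it is Theorem \ref{T1}.

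\begin{corollary}
Assume \eqref{H}, and let $\varphi$ be smooth with $|\varphi|\le c\,(1+r)^{-k}$ for some $k>1$. Then $\Delta_fu=-\varphi$ has a bounded solution. If $\inf_{x\in M}\V_f(x,1)>0$, this solution satisfies $|u|\le C'(1+r)^{1-k}$ for some constant $C'$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{T3} with $\omega(t)=c\,(1+t)^{-k}$ and $\alpha=\sqrt\lambda/(2b)$. The first term on the right of \eqref{decay} is $O((1+R)^{1-k})$. Under the volume hypothesis the second term decays exponentially, since $\int_0^{\alpha R}\omega(t)e^{bt}dt\le c\,b^{-1}e^{\sqrt\lambda R/2}$.
\end{proof}

\section{Application to weighted Poincar\'e inequalities}\label{S4}

Let $f=0$, and let $\rho$ be a smooth positive function. Write $B_\rho(p,s)$ for the balls of the metric $\rho\,g$. The next estimate is \cite[Theorem 1.3]{MSW2}. It was proved there by level sets, and the authors left open whether their heat kernel method extends to it. The barrier applies directly, and it does not require $\rho\,g$ to be complete.

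\begin{theorem}
Suppose that $\int_M\rho\phi^2\le\int_M|\nabla\phi|^2$ for all $\phi\in C_0^\infty(M)$ and that $\Ric\ge-K\rho$ for some $K\ge0$. Suppose also that, for some $A,\delta>0$, we have $\sup\rho\le A\inf\rho$ on each ball $B\big(x,\delta/\sqrt{\rho(x)}\big)$. Then for all $p,x\in M$ and $s>0$,
\begin{equation*}
\int_{B_\rho(p,s)}\rho(y)\,G(x,y)\,dy\le C\,(1+s),
\end{equation*}
where $C$ depends only on $n$, $K$, $A$ and $\delta$.
\end{theorem}

\begin{proof}
By \cite{FS} there is $h>0$ with $\Delta h=-\rho h$ and $h(p)=1$. Given $z\in M$, rescale $g$ by the constant $\rho(z)$. The ball $B\big(z,\delta/\sqrt{\rho(z)}\big)$ becomes a ball of radius $\delta$ on which $\Ric\ge-KA$ and $\Delta h=-Vh$ with $0<V\le A$. Under these bounds, Moser's Harnack inequality \cite{SC} gives $|\ln h-\ln h(z)|\le C$ on the concentric ball of half the radius.

A curve from $z$ whose length for $\rho\,g$ is less than $\varepsilon=\delta/(2\sqrt A)$ stays in that smaller ball. Every point of $B_\rho(p,s)$ is joined to $p$ by a chain of at most $1+s/\varepsilon$ such curves. Hence $|\ln h|\le C(1+s)$ on $B_\rho(p,s)$, and Lemma \ref{barrier} completes the proof.
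\end{proof}

\end{document}
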